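\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Of}{\Omega_{\rm f}}
\newcommand{\Oc}{\Omega_{\rm c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global entropy solutions for the isentropic Euler equations with a pressureless phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional isentropic Euler equations for a medium whose pressure vanishes below a critical density.
The flow obeys pressureless gas dynamics in the \emph{free} phase and is genuinely nonlinear in the \emph{congested} phase.
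We treat all genuinely nonlinear laws with a cut-off, such as the Tait law with cavitation, and the Hertz laws of granular media.
We prove that large bounded measurable data, possibly containing vacuum, admit global entropy solutions.
No assumption is made on the interfaces between the phases.
We also prove that bounded sets of entropy solutions are compact in a natural sense, and that this fails for a linear contact law.
The proof is by compensated compactness, with two new reductions of the Young measure.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem for the isentropic Euler equations
\begin{equation}\label{e:euler}
\partial_t\rho+\partial_x(\rho v)=0,\qquad \partial_t(\rho v)+\partial_x\bigl(\rho v^2+p(\rho)\bigr)=0,
\end{equation}
when the pressure $p$ vanishes on a whole interval of densities $[0,\rho_*]$.
Such laws describe media that resist compression but not tension.
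One example is the cut-off model of cavitation, in which the pressure of a liquid cannot fall below its saturation value, see \cite{LKX}.
Another is a granular medium, whose grains interact through the Hertz law only while they are in contact, see \cite{Nesterenko,Gomez,Yasuda}.

The model has two phases.
For $\rho>\rho_*$ the system is strictly hyperbolic and genuinely nonlinear.
For $\rho<\rho_*$ it is the pressureless system, whose Jacobian is a Jordan block.
Hyperbolicity is thus lost on an open set of states which carry mass and momentum.
The solution may enter and leave this set along interfaces of unknown structure.

The existence theory for \eqref{e:euler} with large bounded data rests on compensated compactness \cite{Tartar}.
For $p=\rho^\gamma$ it was started by DiPerna \cite{DiPerna}, continued by Ding, Chen and Luo \cite{DCL}, and completed for all $\gamma>1$ by Lions, Perthame, Tadmor and Souganidis \cite{LPT,LPS}.
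The isothermal case is treated in \cite{HuangWang,LeFlochShelukhin}.
Chen and LeFloch \cite{CL1,CL2} later allowed general laws which are asymptotically polytropic at the vacuum.
Other classes of laws are considered in \cite{SchreckerSchulz,BianchiniPerrin,LeFlochs}.
All these works assume $p'(\rho)>0$ for $\rho>0$, so that the system degenerates only where there is no mass.

When $p\equiv0$, instead, the density concentrates and solutions are measures \cite{BrenierGrenier,ERS}.
Berthelin \cite{Berthelin} constructed solutions for a pressureless phase coupled with an \emph{incompressible} congested phase, in which there are no acoustic waves.
To our knowledge, the existence of global solutions for general large data has remained open when a pressureless phase is coupled with a compressible, genuinely nonlinear one.

Here we solve this problem for the cut-off laws and for the Hertz laws.
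The main point is the analysis of Tartar's commutation relation.
As in \cite{DiPerna,Serre} we test it with entropies located at the ends of the support, and as in \cite{LPS,CL1} we look at its behaviour near the diagonal.
The known reductions do not apply, because the entropy kernels are unbounded or have atoms, and they do not vanish in the free phase.
For the cut-off laws we use a one-sided continuity property of the kernels.
For the Hertz laws we start from the factorization of the commutator used in \cite{LPT}, and we observe that it makes a certain ratio operator monotone, hence analytic by Loewner's theorem.
In this second case the commutation relation has solutions that mix the two phases.
We exclude them by a blow-up argument.

Section~\ref{s:main} contains the assumptions, the entropies, the definition of solution and the main result, Theorem~\ref{t:main}.
Section~\ref{s:example} gives an example which shows the role of genuine nonlinearity.
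The proof of the theorem occupies Section~\ref{s:proof}.

\section{Notation, definitions and main result}\label{s:main}

\subsection{Notation}

Let $\rho_*>0$. We assume that $p$ is continuous on $[0,\infty)$, vanishes on $[0,\rho_*]$, and satisfies one of the following conditions:
\begin{enumerate}[label=\textbf{(H.\arabic*)},leftmargin=*]
\item\label{H1} $p\in C^2([\rho_*,\infty))$, with $p'>0$ and $2p'+\rho p''>0$ on $[\rho_*,\infty)$;
\item\label{H2} $p(\rho)=\kappa\,(1/\rho_*-1/\rho)^\gamma$ for $\rho\ge\rho_*$, with $\kappa>0$ and $\gamma>1$.
\end{enumerate}
Typical laws satisfying \ref{H1} are $(\rho-\rho_*)_+$ and the Tait law $\kappa\,((\rho/\rho_*)^\gamma-1)_+$ with $\gamma\ge1$.
Under \ref{H2} the pressure is a power of the overlap $\ell\doteq1/\rho_*-1/\rho$, and $\gamma=3/2$ corresponds to spherical grains.
At $\rho_*$ the sound speed jumps in the first case and tends to zero in the second.

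We write $u=(\rho,v)$ and $U=(\rho,\rho v)$, and we denote by $f(U)$ the flux in \eqref{e:euler}. The two phases are
\[
\Of\doteq\{u: 0\le\rho\le\rho_*\},\qquad \Oc\doteq\{u:\rho>\rho_*\}.
\]
Let
\[
y(\rho)\doteq\int_0^\rho\frac{\sqrt{p'(s)}}{s}\,\d s,\qquad y_\infty\doteq\lim_{\rho\to\infty}y(\rho),\qquad w\doteq v+y,\qquad z\doteq v-y.
\]
Thus $w=z=v$ in $\Of$. For $0<M<y_\infty$ we consider the compact set
\[
\Omega_M\doteq\{u:\rho\ge0,\ |v|+y(\rho)\le M\}.
\]
In $\Oc$ we regard $c\doteq\rho\sqrt{p'(\rho)}$ as a function of $y$, extended by continuity to $y=0$, and we set
\[
r(y)\doteq\frac{c'(y)}{2c(y)}.
\]
Under \ref{H1}, $r$ is continuous and positive on $[0,y_\infty)$. Under \ref{H2},
\begin{equation}\label{e:hertz}
\frac cy=\frac{\gamma+1}{2\ell},\qquad r(y)=\frac ay,\qquad a\doteq\frac{\gamma-1}{2(\gamma+1)}.
\end{equation}

\subsection{The entropies}

With every state $u$ we associate two positive measures $\alpha_u,\beta_u$ in a variable $\xi\in\R$.
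For $u\in\Of$ we set $\alpha_u=\beta_u\doteq\frac12\delta_v$. Now let $u\in\Oc$.

Under \ref{H1}, let $k$ be the solution on $\{|s|\le y<y_\infty\}$ of the Volterra equation
\begin{equation}\label{e:volterra}
k(y,s)=\frac14\,r\Bigl(\frac{y-s}2\Bigr)+\int_{(y-s)/2}^y r(t)\,k(t,y-t-s)\,\d t.
\end{equation}
Successive approximations show that $k$ exists, is continuous and is strictly positive.
With $N(y)\doteq\exp(-\int_0^yr)$ we set $\alpha_u\doteq N\fa_u$ and $\beta_u\doteq N\fb_u$, where
\begin{equation}\label{e:kernel1}
\begin{aligned}
\fa_u&\doteq\tfrac12\delta_w+k(y,\xi-v)\mathbf 1_{(z,w)}(\xi)\,\d\xi,\\
\fb_u&\doteq\tfrac12\delta_z+k(y,v-\xi)\mathbf 1_{(z,w)}(\xi)\,\d\xi.
\end{aligned}
\end{equation}
Under \ref{H2}, let $\chi_u$ be the probability density proportional to $((w-\xi)(\xi-z))^{a-1}$ on $(z,w)$, and set
\begin{equation}\label{e:kernel2}
\alpha_u+\beta_u\doteq\chi_u\,\d\xi,\qquad \alpha_u-\beta_u\doteq\frac{\xi-v}{y}\,\chi_u\,\d\xi.
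\end{equation}
In all cases $\alpha_u+\beta_u$ has support $[z,w]$. Writing $\alpha_u[g]\doteq\int g\,\d\alpha_u$, we define
\[
\eta_u\doteq\rho\,(\alpha_u+\beta_u),\qquad q_u\doteq v\,\eta_u+c\,(\alpha_u-\beta_u),
\]
and $\eta_g(u)\doteq\eta_u[g]$, $q_g(u)\doteq q_u[g]$.

\begin{lemma}\label{l:entropy}
The measures $\alpha_u,\beta_u$ have mass $1/2$. For $g\in C^2(\R)$, the functions $\eta_g,q_g$ are continuous on $\Omega_M$.
As a function of $U$ on $\{\rho>0\}$, $\eta_g$ has a locally Lipschitz gradient and is $C^2$ on each side of $\rho=\rho_*$.
On each side, $\nabla q_g=\nabla\eta_g\,Df$ and, along any curve $x\mapsto U$,
\begin{align}
\partial_x\eta_g&=(\alpha_u+\beta_u)[g]\,\rho_x+\rho\bigl(\alpha_u[g']\,w_x+\beta_u[g']\,z_x\bigr),\label{e:first}\\
\nabla^2\eta_g(U_x,U_x)&=\rho\bigl(\alpha_u[g'']\,w_x^2+\beta_u[g'']\,z_x^2\bigr).\label{e:second}
\end{align}
The choices $g=1$, $g=\xi$ and $g=\xi^2/2$ give mass, momentum and mechanical energy, with their fluxes.
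\end{lemma}

\begin{proof}
As functions of $(y,v)$, $\alpha\doteq\alpha_u[g]$ and $\beta\doteq\beta_u[g]$ satisfy
\[
(\partial_y-\partial_v)\alpha=r\,(\beta-\alpha),\qquad(\partial_y+\partial_v)\beta=r\,(\alpha-\beta),\qquad \alpha=\beta=\tfrac12g(v)\ \text{ at }y=0.
\]
Under \ref{H1} this holds because \eqref{e:volterra} is the identity
\[
\fa_{(y,v)}[g]=\tfrac12g(v+y)+\int_0^yr(t)\,\fb_{(t,v+y-t)}[g]\,\d t
\]
written for the kernels, and $\fb_u$ is the reflection of $\fa_u$ about $v$.
Under \ref{H2} it follows by differentiating the density of $\alpha_u$, which is a constant times $y^{-2a}(w-\xi)^{a-1}(\xi-z)^a$.
For $g=1$ we have $\alpha=\beta$ by symmetry, hence $\alpha=\beta=1/2$.

Let $H\doteq\alpha+\beta$ and $Q\doteq c\,(\alpha-\beta)$.
The system above gives $Q_v=cH_y$ and $Q_y=cH_v$. Therefore, in both phases,
\[
\rho^2H_\rho=Q_v,\qquad Q_\rho=p'H_v.
\]
These are the conditions for $(\rho H,\rho vH+Q)$ to be an entropy pair.
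Derivatives in $v$ fall on $g$, and $Q_v$ vanishes at $y=0$. This gives the stated regularity and \eqref{e:first}. Moreover
\[
\nabla^2\eta_g(U_x,U_x)=(\rho H)_{\rho\rho}\,\rho_x^2+2\rho H_{\rho v}\,\rho_xv_x+\rho H_{vv}\,v_x^2,
\]
with $(\rho H)_{\rho\rho}=p'H_{vv}/\rho$ and $\rho H_{\rho v}=Q_{vv}/\rho$, which is \eqref{e:second}.
For $g=\xi$ we find $H=v$ and $Q=p$. For $g=\xi^2/2$ we find $\rho^2H_\rho=p$ and $Q=pv$.
\end{proof}

\subsection{The Cauchy problem}

\begin{definition}\label{d:sol}
Let $u^o\colon\R\to\Omega_M$ be measurable. A measurable map $u\colon(0,\infty)\times\R\to\Omega_M$ is an entropy solution of \eqref{e:euler} with initial datum $u^o$ if
\begin{equation}\label{e:entropy}
\int_0^\infty\!\!\int_\R\bigl(\eta_g(u)\,\phi_t+q_g(u)\,\phi_x\bigr)\,\d x\,\d t+\int_\R\eta_g(u^o)\,\phi(0,x)\,\d x\ge0
\end{equation}
for every convex $g\in C^2(\R)$ and every non-negative $\phi\in C_c^\infty(\R^2)$.
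\end{definition}

Taking $g=\pm1$ and $g=\pm\xi$ shows that $u$ is a weak solution of the Cauchy problem.
Taking $g=\xi^2/2$ gives the local energy inequality.

We write $u_n\rightsquigarrow u$ if $\eta_g(u_n)\to\eta_g(u)$ and $q_g(u_n)\to q_g(u)$ weakly$^*$ in $L^\infty$ for all $g\in C^2(\R)$, and moreover
\[
(\rho_n-\rho_*)_+\to(\rho-\rho_*)_+,\qquad \rho_n\,|v_n-v|^2\to0\qquad\text{in }L^1_{\rm loc}.
\]

\begin{theorem}\label{t:main}
Assume \ref{H1} or \ref{H2}, and let $0<M<y_\infty$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item For every measurable $u^o\colon\R\to\Omega_M$ there is an entropy solution $u$ with initial datum $u^o$. The viscous approximations of Section~\ref{s:approx} satisfy $u_{\varepsilon_n}\rightsquigarrow u$ along a sequence $\varepsilon_n\to0$.
\item Every sequence of entropy solutions with values in $\Omega_M$ has a subsequence $u_n\rightsquigarrow u$. The limit satisfies \eqref{e:entropy} for all test functions supported in $t>0$.
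\end{enumerate}
\end{theorem}

\begin{remark}
If $y_\infty=\infty$, as for the Tait law, then the theorem covers all data with bounded density and velocity.
Under \ref{H2} the condition $M<y_\infty$ keeps the overlap below $1/\rho_*$, so that the grains retain a positive length.
The density itself cannot be compact in the free phase, because every $\rho(x)\le\rho_*$ with $v=0$ is a stationary solution.
We make no claim about uniqueness, nor about other laws with $p'(\rho_*+)=0$, such as $(\rho-\rho_*)_+^2$.
\end{remark}

\section{Example}\label{s:example}

We show that part (b) of Theorem~\ref{t:main} fails for the linear contact law $p=(1-1/\rho)_+$.
This law is \ref{H2} with $\gamma=1$, and it satisfies \ref{H1} except that $2p'+\rho p''=0$.
Here $\rho_*=1$, $c=1$, $y=p$, $\alpha_u=\frac12\delta_w$ and $\beta_u=\frac12\delta_z$.
For other periodic solutions of piecewise linear systems see \cite{GreenbergRascle}.

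Fix $V\in(0,1)$ and let $\rho_V\doteq1/(1-V)$.
Consider a rod which bounces in vacuum between walls at $x=0$ and $x=2$.
At $t=0$ it occupies $[1,2]$ in the state $(1,V)$.
For $0<t<1$ a front leaves the right wall with speed $V-1$, and behind it the state is $(\rho_V,0)$.
At $t=1$ the front reaches the free end.
For $1<t<2$ a second front returns with speed $1-V$, and behind it the state is $(1,-V)$.
At $t=2$ the rod occupies $[1,2]$ again, with velocity $-V$.
It then travels to the left wall, where the process repeats.
Reflecting across the walls, we obtain a piecewise constant function $u$ which is periodic in $t$ and $x$.

Across the first front only $z$ jumps, and the mass flux through the front is $1$.
Across the second only $w$ jumps, and the mass flux is $-1$.
Since $H=\frac12(g(w)+g(z))$ and $Q=\frac12(g(w)-g(z))$, every pair $(\eta_g,q_g)$ satisfies the Rankine--Hugoniot condition at both fronts.
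The same holds at the free ends, where the mass flux and $Q$ vanish.
Hence the maps $u_n(t,x)\doteq u(nt,nx)$ are entropy solutions with values in $\Omega_V$.
Their densities converge weakly to $1/2<\rho_*$, while $p(\rho_n)$ converges weakly to a positive constant.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

In Section~\ref{s:approx} we construct the approximate solutions.
In Section~\ref{s:comm} we state the classification of the solutions of the commutation relation, which we prove in Sections~\ref{s:H1} and~\ref{s:H2}.
In Section~\ref{s:mix} we show that mixtures of the two phases do not occur, and in Section~\ref{s:conv} we pass to the limit.

\subsection{The approximate solutions}\label{s:approx}

\begin{definition}\label{d:adm}
A sequence $u_n$ of maps from an open set of $\R^2$ to $\Omega_M$ is admissible if there are positive measures $D_n$, locally bounded uniformly in $n$, and functions $e_n\to0$ in $L^2_{\rm loc}$, such that for every $g\in C^2(\R)$
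\[
\partial_t\eta_g(u_n)+\partial_xq_g(u_n)=m_n^g+\partial_xe_n^g,\qquad |m_n^g|\le C_gD_n,\qquad |e_n^g|\le C_ge_n.
\]
\end{definition}

A sequence of entropy solutions with values in $\Omega_M$ is admissible in $t>0$.
Indeed, take $e_n=0$ and let $D_n$ be the energy dissipation.
Only the values of $g$ on $[-M,M]$ matter, so we may assume that $L\xi^2/2\pm g$ are convex for some $L$. Then $|m_n^g|\le LD_n$.

Let $\vartheta_\varepsilon$ be a standard even mollifier. For $0<\varepsilon<1$ consider
\begin{equation}\label{e:viscous}
\partial_tU+\partial_xf(U)=\varepsilon\,\partial_x^2U,\qquad U(0,\cdot)=(1-\varepsilon)\,U^o*\vartheta_\varepsilon+\varepsilon\,(\rho_*,0).
\end{equation}
The function $\rho\,y(\rho)$ is convex, because $\rho^2y'(\rho)$ is non-decreasing.
Hence $\Omega_M$ is convex in the variables $U$, and the datum in \eqref{e:viscous} takes values in $\Omega_M\cap\{\rho\ge\varepsilon\rho_*\}$.

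\begin{proposition}\label{p:viscous}
Problem \eqref{e:viscous} has a global solution $u_\varepsilon$ with values in $\Omega_M$.
For any $\varepsilon_n\to0$, the sequence $u_{\varepsilon_n}$ is admissible in $t>0$.
\end{proposition}

\begin{proof}
The flux is locally Lipschitz on $\{\rho>0\}$.
Duhamel's formula gives a local solution which is Lipschitz in $x$, and whose derivatives $U_t$, $U_{xx}$ are in $L^s_{\rm loc}$ for all $s<\infty$.
It can be continued as long as it stays in a compact subset of $\{\rho>0\}$.
Since $\rho_x=0$ a.e.\ on $\{\rho=\rho_*\}$, Lemma~\ref{l:entropy} and the chain rule give
\begin{equation}\label{e:balance}
\partial_t\eta_g+\partial_xq_g=\varepsilon\,\partial_x^2\eta_g-\varepsilon\rho\bigl(\alpha_u[g'']\,w_x^2+\beta_u[g'']\,z_x^2\bigr).
\end{equation}

Take $g=(|\xi|-M)_+^3$. Then $\eta_g\ge0$, and $|q_g|\le C\eta_g$ on compact time intervals of existence.
Moreover $\eta_g=0$ exactly when $u\in\Omega_M$.
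Multiplying \eqref{e:balance} by $\exp(-\sqrt{1+x^2})$ and applying Gronwall's lemma, we see that $u$ stays in $\Omega_M$.
Next, as in \cite{DiPerna}, the function $\psi\doteq-\ln\rho$ satisfies
\[
\psi_t-\varepsilon\psi_{xx}=v_x-v\psi_x-\varepsilon\psi_x^2\le v_x+\frac{M^2}{4\varepsilon}.
\]
Duhamel's formula gives $\psi\le-\ln(\varepsilon\rho_*)+M^2t/(4\varepsilon)+2M\sqrt{t/(\pi\varepsilon)}$. Hence the solution is global.

By \eqref{e:balance} with $g=\xi^2/2$, the functions $D_\varepsilon\doteq\varepsilon\rho\,(w_x^2+z_x^2)$ are bounded in $L^1_{\rm loc}$.
The first equation in \eqref{e:viscous} gives
\[
\varepsilon\rho_x^2=\varepsilon\,\partial_x^2(\rho^2/2)-\partial_t(\rho^2/2)-\partial_x(\rho^2v/2)-\rho^2v_x/2.
\]
The last term is $O(\varepsilon^{-1/2})$ in $L^1_{\rm loc}$, so $\varepsilon\rho_x\to0$ in $L^2_{\rm loc}$.
Therefore $e_\varepsilon\doteq\varepsilon\bigl(|\rho_x|+\sqrt\rho\,(|w_x|+|z_x|)\bigr)\to0$ in $L^2_{\rm loc}$.
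Admissibility now follows from \eqref{e:balance} and \eqref{e:first}.
\end{proof}

\subsection{The commutation relation}\label{s:comm}

Let $u_n$ be admissible and pass to a subsequence which generates a Young measure $\nu_{t,x}$ on $\Omega_M$.
The distributions $\partial_t\eta_g(u_n)+\partial_xq_g(u_n)$ are bounded in $W^{-1,\infty}$.
They are sums of locally bounded measures and of terms tending to zero in $H^{-1}_{\rm loc}$.
By Murat's lemma they are precompact in $H^{-1}_{\rm loc}$, so the div--curl lemma applies, see \cite{Tartar,Murat}.
We apply it to a countable dense set of functions $g$.
It shows that, for a.e.\ $(t,x)$, the measure $\nu=\nu_{t,x}$ satisfies the following identity between measures on $\R^2$:
\begin{equation}\label{e:tartar}
K\doteq\int(q_u\otimes\eta_u-\eta_u\otimes q_u)\,\d\nu=G\otimes F-F\otimes G,
\end{equation}
where $F\doteq\int\eta_u\,\d\nu$ and $G\doteq\int q_u\,\d\nu$.
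Notice that $F\ge0$ and $|G|\le CF$, and that the states in $\Of$ do not contribute to $K$.

For $\hat u=(\hat\rho,\hat v)\in\Oc$ we write $\hat\chi\doteq\chi_{\hat u}$, and we let $\hat s$ be the value of $c/y$ at $\hat u$.

\begin{proposition}\label{p:class}
Let $\nu$ be a probability measure on $\Omega_M$ satisfying \eqref{e:tartar}. Then one of the following holds:
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item $\nu(\Oc)=0$, and $v$ is constant a.e.\ with respect to $\rho\nu$;
\item $\nu$ is a Dirac mass at a point of $\Oc$;
\item \ref{H2} holds, the restriction of $\nu$ to $\Oc$ is $\theta\delta_{\hat u}$ with $0<\theta\le2/(\gamma+1)$, and
\begin{equation}\label{e:mix}
F=R\,\hat\chi\,\d\xi,\qquad G=\bigl(R\hat v+S\,(\xi-\hat v)\bigr)\hat\chi\,\d\xi,
\end{equation}
with constants $0<R<\hat\rho$ and $S>0$, $S\ne\hat s$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\nu(\Oc)=0$, then $K=0$. Testing \eqref{e:tartar} with $\xi$ and $1$ gives
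$\int\rho v^2\,\d\nu\int\rho\,\d\nu=(\int\rho v\,\d\nu)^2$, which is (i).

Let $\nu(\Oc)>0$. By Lemmas~\ref{l:H1} and~\ref{l:H2} below, $\nu=\theta\delta_{\hat u}+\nu_0$, with $\hat u\in\Oc$, $\theta>0$ and $\nu_0$ carried by $\Of$.
Let $F_0$ be the image of $\rho\nu_0$ under the map $v$. Then
\[
F=\theta\eta_{\hat u}+F_0,\qquad G=\theta q_{\hat u}+\xi F_0,\qquad K=\theta\,(q_{\hat u}\otimes\eta_{\hat u}-\eta_{\hat u}\otimes q_{\hat u})\ne0.
\]
By \eqref{e:tartar}, the pairs $F,G$ and $\alpha_{\hat u},\beta_{\hat u}$ span the same plane.
So $F_0$ and $\xi F_0$ belong to this plane.
In what follows $y,w,z$ are evaluated at $\hat u$.

Under \ref{H1}, write $F_0=\lambda\fa_{\hat u}+\lambda'\fb_{\hat u}$.
Comparing atoms gives $\xi F_0=\lambda w\,\fa_{\hat u}+\lambda'z\,\fb_{\hat u}$. Comparing densities then gives
\[
\lambda\,(\xi-w)\,k(y,\xi-\hat v)+\lambda'(\xi-z)\,k(y,\hat v-\xi)=0\qquad\text{on }(z,w).
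\]
Letting $\xi\to z$ and $\xi\to w$ we get $\lambda=\lambda'=0$. Then \eqref{e:tartar} reads $\theta=\theta^2$, and (ii) holds.

Under \ref{H2}, the plane consists of the affine multiples of $\hat\chi$.
Hence $F_0=\lambda\hat\chi\,\d\xi$, with $0\le\lambda\le(1-\theta)\rho_*$.
So \eqref{e:mix} holds with $R=\theta\hat\rho+\lambda$ and $S=\theta\hat s+\lambda$, and \eqref{e:tartar} reads
\begin{equation}\label{e:RS}
RS=\theta\hat\rho\hat s.
\end{equation}
If $\theta=1$ we have (ii). Let $\theta<1$. Then $R<\hat\rho$, and $\lambda>0$ by \eqref{e:RS}.
Also $S\ne\hat s$, since otherwise \eqref{e:RS} would give $\lambda=0$.
Inserting $\lambda\le(1-\theta)\rho_*$ in \eqref{e:RS} and dividing by $1-\theta$, we obtain
\[
\theta\bigl(\hat s\,(\hat\rho-\rho_*)-\hat\rho\rho_*\bigr)\le(1-\theta)\rho_*^2.
\]
By \eqref{e:hertz}, $\hat s\,(\hat\rho-\rho_*)=(\gamma+1)\hat\rho\rho_*/2$.
Since $\hat\rho>\rho_*$, this gives $\theta(\gamma-1)/2\le1-\theta$, that is $\theta\le2/(\gamma+1)$.
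\end{proof}

\subsection{The reduction for cut-off laws}\label{s:H1}

\begin{lemma}\label{l:H1}
Assume \ref{H1}, \eqref{e:tartar} and $\nu(\Oc)>0$. Then the restriction of $\nu$ to $\Oc$ is carried by one point.
\end{lemma}

\begin{proof}
Let $\mu$ be the restriction of $2\rho cN^2\nu$ to $\Oc$. It is finite, and
\begin{equation}\label{e:K1}
K=\int(\fa_u\otimes\fb_u-\fb_u\otimes\fa_u)\,\d\mu.
\end{equation}
On $\{|s|\le y\le M\}$ we have $0<k_0\le k\le k_1$, and $k$ has a modulus of continuity $\omega$.
Let $w_+$ be the $\mu$-essential supremum of $w$, and $z_-$ the $\mu$-essential infimum of $z$.

\smallskip\noindent\emph{Step 1: a lower bound near the diagonal.}
For $h>0$, let $m_h$ and $n_h$ be the images of $\mathbf 1_{\{2y>h\}}\mu$ under $w$ and $z$.
We claim that, on the set $0<|\xi-\xi'|<h$,
\begin{equation}\label{e:lower}
\begin{split}
\operatorname{sign}(\xi-\xi')\,K\ge{}&\frac{k_0}2\bigl(\mathbf 1_{\{\xi'<\xi\}}\,m_h(\d\xi)+\mathbf 1_{\{\xi'>\xi\}}\,n_h(\d\xi)\bigr)\,\d\xi'\\
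&-C\omega(h)\,\d\xi\,\d\xi'.
\end{split}
\end{equation}
Consider first $\xi'<\xi$. There the atoms in \eqref{e:kernel1} do not contribute to $\fb_u\otimes\fa_u$, and they contribute positively to $\fa_u\otimes\fb_u$.
If $2y>h$, their contribution is at least $\frac{k_0}2(\delta_w\otimes\d\xi'+\d\xi\otimes\delta_z)$.
The remaining part of the integrand in \eqref{e:K1} is carried by $(z,w)^2$, and its density
\[
k(y,\xi-v)\,k(y,v-\xi')-k(y,v-\xi)\,k(y,\xi'-v)
\]
is $O(\omega(h))$. Integrating in $\mu$ and using the antisymmetry of $K$, we get \eqref{e:lower}.

\smallskip\noindent\emph{Step 2: a representation of $K$.}
Fix $\delta>0$ with $2\delta<w_+-z_-$ and $k_1^2\delta\le k_0/4$.
Since $z<w$ in $\Oc$, we can choose $\xi_1\in(w_+-\delta,w_+)$ with $\mu(z<\xi_1<w)>0$.
Choose any $\xi_2\in(z_-,z_-+\delta)$. Let
\[
I_-\doteq(-\infty,\xi_2),\qquad J\doteq(\xi_2,\xi_1),\qquad I_+\doteq(\xi_1,\infty),
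\]
and define the measures
\[
A\doteq K(\,\cdot\times I_-)=F(I_-)\,G-G(I_-)\,F,\qquad B\doteq K(I_+\times\cdot\,)=G(I_+)\,F-F(I_+)\,G.
\]
With $\Delta\doteq K(I_+\times I_-)$, a direct computation from \eqref{e:tartar} gives
\begin{equation}\label{e:plucker}
\Delta\,K=A\otimes B-B\otimes A,\qquad \Delta\,F=F(I_+)\,A+F(I_-)\,B.
\end{equation}

By \eqref{e:K1}, $B=\int(\fa_u(I_+)\,\fb_u-\fb_u(I_+)\,\fa_u)\,\d\mu$.
On $J$ only the states with $z<\xi_1<w$ contribute. For these states $\fa_u(I_+)\ge1/2$ and $\fb_u(I_+)\le k_1\delta$.
Hence $B=B_1+b_0\,\d\xi$ on $J$. Here $B_1\ge0$ is absolutely continuous with respect to the image of $\mu$ under $z$, and
\[
b_0(\xi)=\int_{\{z<\xi,\ w>\xi_1\}}\bigl(\fa_u(I_+)\,k(y,v-\xi)-\fb_u(I_+)\,k(y,\xi-v)\bigr)\,\d\mu.
\]
The integrand is at least $k_0/4$, and the domain of integration increases with $\xi$.
So $b_0$ is non-negative, is positive near $\xi_1$, and has no downward jumps.
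Symmetrically, $A=A_1+a_0\,\d\xi$ on $J$, where $a_0\ge0$ and $A_1\ge0$ is absolutely continuous with respect to the image of $\mu$ under $w$.
More precisely, for $\xi'<\xi''$ in $J$ we have
\begin{equation}\label{e:onesided}
b_0(\xi')-b_0(\xi'')\le C\omega(\xi''-\xi'),\qquad a_0(\xi'')-a_0(\xi')\le C\omega(\xi''-\xi').
\end{equation}
Since $F(I_-)>0$ and $B(J)>0$, the second identity in \eqref{e:plucker} shows that $\Delta>0$.

\smallskip\noindent\emph{Step 3: the images of $\mu$ under $w$ and $z$ are singular on $J$.}
Let $\tilde a$, $\tilde b$, $\tilde m_h$, $\tilde n_h$ be the densities of the absolutely continuous parts of $A$, $B$, $m_h$, $n_h$.
Take absolutely continuous parts in \eqref{e:lower} and \eqref{e:plucker}.
For a.e.\ $(\xi,\xi')\in J^2$ with $0<\xi-\xi'<h$ we get
\[
\Delta\Bigl(\frac{k_0}2\,\tilde m_h(\xi)-C\omega(h)\Bigr)\le\tilde a(\xi)\,\tilde b(\xi')-\tilde b(\xi)\,\tilde a(\xi').
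\]
Average over $\xi'\in(\xi-h,\xi)$ and let $h\to0$ along a sequence.
The right-hand side tends to zero at the Lebesgue points of $\tilde a$ and $\tilde b$.
On the left, $\tilde m_h$ increases to the density of the absolutely continuous part of the image of $\mu$ under $w$.
So this density vanishes a.e.\ on $J$.
Averaging over $(\xi,\xi+h)$ gives the same conclusion for $z$.
In particular, there is a Borel set $E\subset J$ of full Lebesgue measure with $A_1(E)=B_1(E)=0$.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $J'\subset J$ be a compact interval. For small $h$ set
\[
\Phi_h(\xi,\xi')\doteq h^{-1}\,\mathbf 1_{J'}(\xi)\,\mathbf 1_E(\xi')\,\operatorname{sign}(\xi-\xi')\,\mathbf 1_{\{|\xi-\xi'|<h\}}.
\]
By \eqref{e:lower},
\[
\int\Phi_h\,\d K\ge\frac{k_0}2\,(m_h+n_h)(J')-C\omega(h).
\]
Denote by the superscripts $-$ and $+$ the averages over $(\xi-h,\xi)$ and $(\xi,\xi+h)$.
Using \eqref{e:plucker}, the choice of $E$, \eqref{e:onesided} and the positivity of $A$ and $B$ on $J$, we find
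\[
\Delta\int\Phi_h\,\d K=\int_{J'}(b_0^--b_0^+)\,\d A+\int_{J'}(a_0^+-a_0^-)\,\d B\le C\omega(2h).
\]
Letting $h\to0$ we obtain $\mu(w\in J')=\mu(z\in J')=0$.
Since $J'$ and $\delta$ are arbitrary, $w$ and $z$ lie outside $(z_-,w_+)$ $\mu$-a.e.
As $z_-\le z<w\le w_+$, it follows that $(z,w)=(z_-,w_+)$ $\mu$-a.e.
This pair determines the state in $\Oc$.
\end{proof}

\subsection{The reduction for Hertz laws}\label{s:H2}

We use Loewner's theorem \cite{Loewner,Simon} in the following form.
Let $J$ be an open interval.
If $\Lambda\in C^1(J)$ and the kernel $(\Lambda(\xi)-\Lambda(\xi'))/(\xi-\xi')$, extended by $\Lambda'$ on the diagonal, is positive semidefinite, then $\Lambda$ is operator monotone on $J$.
Every operator monotone function on $J$ is real analytic.

\begin{lemma}\label{l:H2}
Assume \ref{H2}, \eqref{e:tartar} and $\nu(\Oc)>0$. Then the restriction of $\nu$ to $\Oc$ is carried by one point.
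\end{lemma}

\begin{proof}
Let $\mu$ be the restriction of $(\rho c/y)\,\nu$ to $\Oc$. It is finite on $\{y\ge\delta\}$ for each $\delta>0$.
By \eqref{e:kernel2}, $K$ has the density $(\xi-\xi')\int\chi_u(\xi)\chi_u(\xi')\,\d\mu$.
The set $\mathcal O\doteq\{\xi:\mu(z<\xi<w)>0\}$ is open and bounded, and $(z,w)\subset\mathcal O$ for $\mu$-a.e.\ $u$.

Let $\tilde F,\tilde G$ be the densities of the absolutely continuous parts of $F,G$.
Then $\tilde F>0$ a.e.\ on $\mathcal O$, and $\Lambda\doteq\tilde G/\tilde F$ is bounded there.
Set $\varphi_u\doteq\chi_u/\tilde F$. The absolutely continuous part of \eqref{e:tartar} gives
\begin{equation}\label{e:loewner}
L(\xi,\xi')\doteq\frac{\Lambda(\xi)-\Lambda(\xi')}{\xi-\xi'}=\int\varphi_u(\xi)\,\varphi_u(\xi')\,\d\mu\qquad\text{a.e.\ on }\mathcal O^2.
\end{equation}

Let $J$ be a component of $\mathcal O$.
Since $L\ge0$, $\Lambda$ agrees a.e.\ on $J$ with a bounded non-decreasing function. In particular $L\in L^1(J^2)$.
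We choose the representative which equals the mean of its one-sided limits.
By Fubini's theorem, for bounded $\psi$ supported in $J$,
\begin{equation}\label{e:gram}
\iint L(\xi,\xi')\,\psi(\xi)\,\psi(\xi')\,\d\xi\,\d\xi'=\int\Bigl(\int\varphi_u\psi\,\d\xi\Bigr)^2\d\mu\ge0.
\end{equation}
The kernel associated with $\Lambda*\vartheta_\varepsilon$ is continuous, and it is an average of diagonal translates of $L$.
So it is positive semidefinite on each open interval $J'\Subset J$, for $\varepsilon$ small.
Thus $\Lambda*\vartheta_\varepsilon$ is operator monotone on $J'$.
Operator monotonicity passes to pointwise limits, hence $\Lambda$ is operator monotone on $J'$.
Therefore $\Lambda$ is real analytic on $J$.

From $L(\xi,\xi')=\int_0^1\Lambda'(t\xi+(1-t)\xi')\,\d t$ we deduce that
\[
|\partial_\xi^n\partial_{\xi'}^nL|\le\frac{(n!)^2}{(2n+1)!}\,\sup_{J'}|\Lambda^{(2n+1)}|\le C^{2n+2}(n!)^2\qquad\text{on }J'\times J'.
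\]
Let $\Sigma$ be a Borel set of states with $\mu(\Sigma)<\infty$, and let $\varphi_\Sigma\doteq\int_\Sigma\varphi_u\,\d\mu$.
By \eqref{e:gram} and the Cauchy--Schwarz inequality, $\varphi_\Sigma\in L^1(J)$ and
\[
\Bigl|\int\varphi_\Sigma\,\psi^{(n)}\,\d\xi\Bigr|\le\mu(\Sigma)^{1/2}\,C^{n+1}\,n!\,\|\psi\|_{L^1}\qquad\text{for all }\psi\in C_c^\infty(J').
\]
Hence $\varphi_\Sigma$ agrees a.e.\ with a real analytic function on $J$.

Take $\xi_0\in J$ and $\Sigma=\{w\le\xi_0,\ y\ge\delta\}$.
Then $\varphi_\Sigma$ vanishes to the right of $\xi_0$, hence on all of $J$.
So $(z,w)\cap J=\emptyset$ for $\mu$-a.e.\ $u\in\Sigma$.
The same holds for $\Sigma=\{z\ge\xi_0,\ y\ge\delta\}$.
Since $\xi_0$ and $\delta$ are arbitrary, the interval $(z,w)$ is a component of $\mathcal O$ for $\mu$-a.e.\ $u$.

Suppose that $\mathcal O$ has two components $J_1\neq J_2$.
Then $L=0$ a.e.\ on $J_1\times J_2$ by \eqref{e:loewner}, so $\Lambda$ is constant on $J_1$.
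This contradicts \eqref{e:loewner}, which gives $L>0$ a.e.\ on $J_1^2$.
\end{proof}

\subsection{Exclusion of mixtures}\label{s:mix}

In this section we assume \ref{H2}.
Measures of type (iii) do exist: for small $\theta$, equation \eqref{e:RS} has a root $\lambda\in(0,(1-\theta)\rho_*]$.
So we need information beyond \eqref{e:tartar}.
We first recall a fact about one-dimensional transport, see \cite{Panov}, and include its short proof.

\begin{lemma}\label{l:transport}
Let $R\ge0$ and $V$ be bounded on $\R^2$, with $\partial_tR+\partial_x(RV)=0$.
Let $Y$ be Lipschitz, with $Y_x=R$ and $Y_t=-RV$.
A bounded function $b$ satisfies $\partial_t(Rb)+\partial_x(RVb)=0$ if and only if it agrees a.e.\ on $\{R>0\}$ with a bounded Borel function of $Y$.
\end{lemma}

\begin{proof}
Sufficiency follows from the chain rule for Lipschitz functions.
Conversely, let $Z$ be Lipschitz with $\nabla Z=b\,\nabla Y$.
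Since $|Z_x|\le CY_x$, we can write $Z=\zeta(t,Y)$ with $\zeta(t,\cdot)$ Lipschitz.
Since $|Y_t|\le CY_x$, the interior $I$ of the range of $Y(t,\cdot)$ does not depend on $t$.
For $\psi\in C_c^\infty(I)$, the field $Z\psi(Y)\,(R,RV)$ is divergence free, and it is compactly supported in $x$ on bounded time intervals.
So $\int Z\psi(Y)Y_x\,\d x=\int\zeta(t,h)\psi(h)\,\d h$ is constant in $t$.
Hence $Z=\zeta(Y)$, and $b=\zeta'(Y)$ a.e.\ on $\{R>0\}$.
\end{proof}

\begin{lemma}\label{l:rigid}
Fix $\hat u\in\Oc$. Let $\nu_{t,x}$ be a Young measure on $\R^2$ such that, for a.e.\ $(t,x)$, $\nu_{t,x}$ satisfies \eqref{e:tartar} and is carried by $\{\hat u\}\cup\Of$.
Assume that $\partial_tF[g]+\partial_xG[g]=0$ for all $g\in C^2(\R)$.
Then either the set $\mathcal C\doteq\{(t,x):\nu_{t,x}=\delta_{\hat u}\}$ or its complement is negligible.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:class}, at a.e.\ point we can write
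\[
F=R\,\pi,\qquad G=VF+S\,(\xi-\hat v)\,\hat\chi\,\d\xi,\qquad V=\pi[\xi],
\]
where $\pi$ belongs to the weakly compact set $\mathcal P\doteq\{\hat\chi\,\d\xi\}\cup\{\delta_v:|v|\le M\}$.
In case (i), $\pi$ is a Dirac mass and $S=0$.
In cases (ii) and (iii), $\pi=\hat\chi\,\d\xi$ and $R>0$. Call $\mathcal N$ the set of these points.
In case (ii) we have $(R,S)=(\hat\rho,\hat s)$. Hence, up to null sets,
\begin{equation}\label{e:C}
\mathcal C=\{S=\hat s\}=\{R\,\mathbf 1_{\mathcal N}=\hat\rho\}.
\end{equation}

The choice $g=1$ gives $\partial_tR+\partial_x(RV)=0$. Let $Y$ be as in Lemma~\ref{l:transport}.
If $\int g\,(\xi-\hat v)\hat\chi\,\d\xi=0$, then $G[g]=VF[g]$, so $\pi[g]$ is a Borel function of $Y$ on $\{R>0\}$.
A countable dense family of such functions $g$ separates the points of $\mathcal P$.
Indeed, the difference of two distinct elements of $\mathcal P$ has an atom, so it is not a multiple of $(\xi-\hat v)\hat\chi\,\d\xi$.
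Therefore $\pi$ is a Borel function of $Y$ on $\{R>0\}$, and so are $V$ and $\mathbf 1_{\mathcal N}$.
Since $V=\hat v$ on $\mathcal N$, Lemma~\ref{l:transport} gives
\[
\partial_t(RV)+\partial_x(RV^2)=0,\qquad(\partial_t+\hat v\,\partial_x)(R\,\mathbf 1_{\mathcal N})=0.
\]
On the other hand, the choice $g=\xi$ gives
\[
\partial_t(RV)+\partial_x(RV^2)+\partial_xS\int(\xi-\hat v)^2\hat\chi\,\d\xi=0.
\]
Thus $\partial_xS=0$. By \eqref{e:C}, $\mathcal C$ is invariant under translations in the two independent directions $(0,1)$ and $(1,\hat v)$.
\end{proof}

\begin{proposition}\label{p:nomix}
The Young measure of an admissible sequence is of type {\rm(i)} or {\rm(ii)} almost everywhere.
\end{proposition}

\begin{proof}
We denote by $P$ the points of $\R^2$ and by $\mathcal B_h(P)$ the balls, with $\mathcal B_h\doteq\mathcal B_h(0)$.
The rescaling $u_n(P+h\,\cdot)$ preserves the equations in Definition~\ref{d:adm}.
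It replaces $e_n$ by $e_n(P+h\,\cdot)$, and $D_n$ by the measure $h^{-1}D_n(P+h\,\cdot)$.
Suppose that type (iii) occurs on a set of positive measure.

\smallskip\noindent\emph{Step 1: localization.}
We may assume that $D_n$ converges weakly to a measure $D$.
Choose a point $P_0$ of type (iii) which is a Lebesgue point of the Young measure and satisfies $D(\mathcal B_h(P_0))=O(h^2)$.
Let $\hat u$ and $\theta$ be the parameters of $\nu_{P_0}$.
Rescale around $P_0$ and use a diagonal argument.
We obtain an admissible sequence $u_j$, defined on balls which exhaust $\R^2$, that generates the constant Young measure $\nu_{P_0}$ and for which $D_j\to0$ locally.

Let $\mathcal Z\doteq\{\hat u\}\cup\Of$ and $E_j\doteq\{\rho_j>(\rho_*+\hat\rho)/2\}$.
Then $\mathbf 1_{E_j}\to\theta$ weakly$^*$, and the measures
\[
\sigma_j\doteq\bigl(\operatorname{dist}(u_j,\mathcal Z)+e_j^2\bigr)\,\d t\,\d x+D_j
\]
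tend to zero locally.

\smallskip\noindent\emph{Step 2: choice of a scale.}
Let $\delta_j\doteq\sigma_j(\mathcal B_3)^{1/2}+1/j$.
By the weak-type maximal inequality, the bound
\begin{equation}\label{e:good}
\sigma_j(\mathcal B_h(P))\le\delta_jh^2\qquad\text{for all }h\in(0,1]
\end{equation}
holds for all $P\in\mathcal B_1$ outside a set of measure at most $C\delta_j$.
Since $|E_j\cap\mathcal B_1|\to\theta\,|\mathcal B_1|>0$, for large $j$ there is a density point $P_j\in\mathcal B_1$ of $E_j$ which satisfies \eqref{e:good}.

Fix $\tau$ with $2/(\gamma+1)<\tau<1$.
The ratio $|E_j\cap\mathcal B_h(P_j)|/|\mathcal B_h|$ is continuous in $h$ and tends to $1$ as $h\to0$.
For fixed $h$, it tends to $\theta<\tau$ as $j\to\infty$.
Hence, for large $j$, there is a smallest radius $h_j$ at which it equals $\tau$, and $h_j\to0$.

\smallskip\noindent\emph{Step 3: the contradiction.}
By \eqref{e:good}, the sequence $u_j(P_j+h_j\,\cdot)$ is admissible and its dissipation measures tend to zero locally.
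Its distance from $\mathcal Z$ tends to zero in $L^1_{\rm loc}$.
A subsequence therefore generates a Young measure $\nu'$ which satisfies the assumptions of Lemma~\ref{l:rigid}.
By the choice of $h_j$, the mean of $\nu'_{t,x}(\{\hat u\})$ over $\mathcal B_1$ equals $\tau$.
By Lemma~\ref{l:rigid} and Proposition~\ref{p:class}, this mean is either equal to $1$ or at most $2/(\gamma+1)$.
Both alternatives contradict the choice of $\tau$.
\end{proof}

\subsection{Convergence}\label{s:conv}

Let $u_n$ be either a sequence of viscous approximations with $\varepsilon_n\to0$, or a sequence of entropy solutions with values in $\Omega_M$.
It is admissible. By Propositions~\ref{p:class} and~\ref{p:nomix}, a subsequence generates a Young measure which is of type (i) or (ii) almost everywhere.
Define $u=(\rho,v)$ by taking as $U$ the weak$^*$ limit of $U_n$, with $v=0$ where $\rho=0$.

At a point of type (ii), $\nu_{t,x}=\delta_{u(t,x)}$.
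At a point of type (i) we have $\rho(t,x)\le\rho_*$.
There the measure is carried by $\Of$, and all its states with positive density have the velocity $v(t,x)$.
In $\Of$ we have $\eta_g=\rho\,g(v)$ and $q_g=\rho v\,g(v)$, and these are linear in $\rho$.
In both cases, therefore, $u(t,x)\in\Omega_M$ and
\[
\int\eta_g\,\d\nu_{t,x}=\eta_g(u(t,x)),\qquad\int q_g\,\d\nu_{t,x}=q_g(u(t,x)).
\]
Moreover, on the support of $\nu_{t,x}$ the function $(\rho-\rho_*)_+$ takes only its value at $u(t,x)$, and $\rho\,|v-v(t,x)|^2$ vanishes.
This proves that $u_n\rightsquigarrow u$.
Part (b) follows by passing to the limit in \eqref{e:entropy}.

For part (a), let $g$ be convex and $\phi\ge0$. By \eqref{e:balance},
\[
\int_0^\infty\!\!\int_\R\bigl(\eta_g(u_\varepsilon)\,(\phi_t+\varepsilon\phi_{xx})+q_g(u_\varepsilon)\,\phi_x\bigr)\,\d x\,\d t+\int_\R\eta_g(u_\varepsilon(0,x))\,\phi(0,x)\,\d x\ge0.
\]
The data $U_\varepsilon(0,\cdot)$ converge to $U^o$ in $L^1_{\rm loc}$.
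The function $\eta_g$ is continuous in $U$ on $\Omega_M$, including at the vacuum, because $|\eta_g|\le C\rho$.
Letting $\varepsilon=\varepsilon_n\to0$ we obtain \eqref{e:entropy}. \qed

\end{document}
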